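\documentclass[12pt, twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}

\title[Ramification divisors and Fano fibrations]
{Ramification divisors of int-amplified endomorphisms and Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yoshikawa's theorem that a $\Q$-factorial klt projective variety with an int-amplified endomorphism has a quasi-\'etale cover which is of Fano type over its Albanese variety.
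We show that on this cover the complement of the ramification divisor of an iterate is affine over the Albanese variety, and we construct the log Fano boundary directly from this fact.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.
Fix a normal $\Q$-factorial klt projective variety $X$ and a surjective endomorphism $f$ of $X$ which is \emph{int-amplified}, meaning that $f^*H-H$ is ample for some ample Cartier divisor $H$.
Few varieties carry such an endomorphism.
A smooth rational surface which does is toric, by a result of Nakayama \cite{Nak02}.
In higher dimensions Meng, building on \cite{MZ18}, obtained the following.

\begin{thm}[\cite{Men20}]\label{thm:meng}
On some quasi-\'etale cover of $X$, the Albanese morphism is a fiber space with rationally connected general fiber.
\end{thm}

It is expected that the cover can be chosen so that this fiber is toric; see \cite[Question 1.2]{Yos21}.
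Between toric and rationally connected varieties lie the varieties of Fano type.
A variety $Z$ is \emph{of Fano type} over a base $B$ if there is a klt pair $(Z,\Omega)$ with $-(K_Z+\Omega)$ ample over $B$.
Yoshikawa improved Theorem \ref{thm:meng} as follows, and our purpose is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorems 1.3 and 1.5]{Yos21}}; see Theorem \ref{thm:pairs}]\label{thm:main}
There is a quasi-\'etale cover $\mu\colon\wt X\to X$ whose Albanese morphism $\alpha\colon\wt X\to A$ is a fiber space, such that $\wt X$ is of Fano type over $A$.
Every surjective endomorphism of $X$ has an iterate which lifts to $\wt X$ and then descends to $A$.
\end{thm}

We deduce it from a statement about the ramification divisor, which we have not found in earlier work.

\begin{thm}[see Theorem \ref{thm:pairs}]\label{thm:affine}
The cover in Theorem \ref{thm:main} can be chosen so that, for some $m>0$, the restriction of $\alpha$ to $\wt X\setminus\mu^{-1}(\Supp R_{f^m})$ is an affine morphism.
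\end{thm}

\begin{cor}[{cf.~\cite[Corollary 1.4]{Yos21}}]\label{cor:rc}
If $X$ is smooth and rationally connected, then $X$ is of Fano type, and $X\setminus\Supp R_{f^m}$ is affine for some $m>0$.
\end{cor}

Here is the idea of the proof.
As in \cite{Yos21}, we run a minimal model program (MMP), put an orbifold boundary on the base of each Mori fiber space, and continue from that base.
After iterating $f$, this gives an equivariant sequence
\[
(X,0)=(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)\dashrightarrow\cdots\dashrightarrow(X_s,\Delta_s)=(W,\Gamma),
\]
where $W$ is covered by an abelian variety.
Let $R_i$ be the log ramification divisor on $X_i$.
It is positive on the ray contracted at the next step.
So if that step is a morphism, then $X_i\setminus\Supp R_i$ is affine over $X_{i+1}$.
If the step is a flip, then $R_{i+1}$ is negative on the flipped curves, so these curves disappear when we remove $R_{i+1}$.
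Affineness of the complement therefore passes up the whole sequence (Theorem \ref{thm:mmp}).

The Fano type property is then proved once, at the end (Proposition \ref{prop:criterion}).
Pushing the ramification divisor forward repeatedly gives klt boundaries $\Theta_n$ with $K_X+\Theta_n\to0$.
Affineness gives a relatively anti-ample divisor $G$ whose poles are absorbed by $\Theta_n$ and whose zeros are in general position.
The required boundary is $\Theta_n+\varepsilon G$.

The proof in \cite{Yos21} instead carries the Fano type property itself along the MMP.
For this it rearranges the MMP into a tower of Mori fiber spaces by repeated two-ray games, proves the theorem for towers \cite[Section 4]{Yos21}, and returns to $X$ by proving that the property is invariant under equivariant birational maps \cite[Proposition 6.2]{Yos21}.
It lifts the abelian cover by a further induction \cite[Theorem 5.7]{Yos21}.
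None of these steps is needed here.
The results we quote are collected in Section \ref{sec:prelim}, and the original proof relies on them too.
No result of \cite{Yos21} is assumed.

Several ingredients are borrowed, although we prove them.
(We use the numbering of the arXiv version of \cite{Yos21}.)
The notion of an $f$-pair, the sequence above, Lemma \ref{lem:base}, the positivity of $R_i$, and the backward orbit argument of Lemma \ref{lem:effective} are due to Yoshikawa \cite{Yos21}.
His Lemma 4.2, which uses an ample divisor contained in the ramification divisor of a tower, is the closest precedent for Proposition \ref{prop:criterion}.
Pushing boundaries forward is the method of Fujino and Gongyo \cite[Lemma 1.1]{FG12}, and the divisors $\Theta_n$ also appear in Yoshikawa's recent construction of log Calabi--Yau boundaries \cite{Yos26}.
Our use of affineness is modeled on Goodman's theorem \cite{Goo69} and on the criterion for global $F$-regularity in \cite{SS10}.
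Matsumura and Zhong \cite{MaZ26} have recently obtained the fibration in the K\"ahler setting from positivity of the tangent sheaf; their structure theorem does not assert that the total space is of Fano type over the base.

\vspace{15pt}
\noindent{\bf Notation and Terminology.}
Our reference for the MMP is \cite{KM98}.
Divisors are $\Q$-Weil divisors unless we say otherwise.
\begin{itemize}
\item A \emph{cover} is a finite surjective morphism $\mu$ of normal varieties, and $R_\mu$ is its ramification divisor.
It is \emph{quasi-\'etale} if $R_\mu=0$.
Surjective endomorphisms of normal projective varieties are covers.
\item A \emph{fiber space} is a surjective morphism of normal projective varieties with connected fibers.
\item Given a dominant rational map $X\dashrightarrow W$, a prime divisor $F$ on $X$ is \emph{horizontal} over $W$ if it dominates $W$, that is, if $\ord_F$ is trivial on the function field $K(W)$.
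Otherwise it is \emph{vertical}.
\item If $\wt X\to X$ is a cover and $\phi$ is a surjective endomorphism of $X$, then any extension of $\phi^*$ to an endomorphism of the field $K(\wt X)$ defines a surjective endomorphism of $\wt X$, because $\wt X$ is the normalization of $X$ in $K(\wt X)$.
We call it a \emph{lift} of $\phi$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Klt pairs and varieties of Fano type}

\begin{defn}
Let $\Delta$ be a divisor on a normal variety $X$.
For a prime divisor $F$ on $X$ we put $a_\Delta(F)=1-\ord_F\Delta$.
When $K_X+\Delta$ is $\Q$-Cartier, $a_\Delta(P)$ denotes more generally the log discrepancy of a prime divisor $P$ over $X$.
The pair $(X,\Delta)$ is \emph{sub-klt} if all log discrepancies are positive, and \emph{klt} if in addition $\Delta\geq0$.
It is \emph{of Fano type} over $B$ if there is a klt pair $(X,\Omega)$ with $\Omega\geq\Delta$ and $-(K_X+\Omega)$ ample over $B$.
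\end{defn}

Let $\mu\colon\wt X\to X$ be a cover, let $K_X+\Delta$ be $\Q$-Cartier, and put $\wt\Delta=\mu^*\Delta-R_\mu$.
If $\wt P$ and $P$ are prime divisors over $\wt X$ and $X$ with $\ord_{\wt P}\circ\,\mu^*=r\ord_P$, then
\begin{equation}\label{eq:crepant}
a_{\wt\Delta}(\wt P)=r\,a_\Delta(P).
\end{equation}
In particular $(\wt X,\wt\Delta)$ is sub-klt if and only if $(X,\Delta)$ is.
See \cite[Proposition 5.20]{KM98} and its proof.

\begin{thm}\label{thm:standard}
Let $(X,\Delta)$ be a projective klt pair.
\begin{enumerate}
\item \textup{\cite[Corollary 1.3.3]{BCHM}} If $X$ is $\Q$-factorial and $K_X+\Delta$ is not pseudo-effective, then some $(K_X+\Delta)$-MMP ends with a Mori fiber space.
\item \textup{\cite[Theorem 4.1 and its proof]{Amb05}} Let $\pi\colon X\to Y$ be a fiber space with $K_X+\Delta\sim_{\Q,Y}0$.
Then there is a klt pair $(Y,\Delta_Y)$ such that, for each prime divisor $E$ on $Y$, the number $a_{\Delta_Y}(E)$ is at most the log canonical threshold of $\pi^*E$ with respect to $(X,\Delta)$ over the generic point of $E$.
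\item \textup{\cite[Theorem 0.1]{Amb05}} If $K_X+\Delta\equiv0$, then $K_X+\Delta\sim_\Q0$.
\item \textup{\cite[Theorem 5.22]{KM98}, \cite[Lemma 8.1]{Kaw85}} Every rational map from $X$ to an abelian variety is a morphism.
\end{enumerate}
\end{thm}

\subsection{Int-amplified endomorphisms}

\begin{thm}\label{thm:dynamics}
Let $f$ be a surjective endomorphism of a normal projective variety $X$.
\begin{enumerate}
\item \textup{\cite[Theorem 1.1]{Men20}} The endomorphism $f$ is int-amplified if and only if every eigenvalue of $f^*$ on $N^1(X)$ has modulus greater than one.
\item \textup{\cite[Theorem 4.6]{MZ20}, \cite[Lemma 6.6]{MZ18}} Suppose that $f$ is int-amplified and $(X,\Delta)$ is $\Q$-factorial and klt.
Let $\ell$ be a $(K_X+\Delta)$-negative extremal ray.
Then every surjective endomorphism of $X$ has an iterate which preserves $\ell$ and induces a surjective endomorphism of the target of the contraction of $\ell$, and of the flip if that contraction is small.
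\item \textup{\cite[Theorem 1.9]{Men20}, \cite[Lemma 8.1, Corollary 8.2]{CMZ20}} Suppose that $f$ is int-amplified, $X$ is klt and $K_X\sim0$.
Then there is a quasi-\'etale cover $A\to X$ by an abelian variety to which every quasi-\'etale endomorphism of $X$ lifts.
\end{enumerate}
\end{thm}

Iterates and lifts of an int-amplified endomorphism are int-amplified.
By (1), so are the endomorphisms which it induces in (2).

For a surjective endomorphism $f$ of $X$ of degree $d$, we put $T=\frac1d f_*$.
This operator preserves effective divisors and satisfies $Tf^*D=D$.
It preserves $\Q$-Cartier divisors, since the norm of a local equation of $D$ is a local equation of $f_*D$.
Let $\hat f\colon\hat X\to X$ be the Galois closure of $f$, and let $\sigma_1,\dots,\sigma_d\colon\hat X\to X$ be the covers with $f\circ\sigma_j=\hat f$.
Then
\begin{equation}\label{eq:average}
\hat f^*TD=\frac1d\sum_{j=1}^d\sigma_j^*D.
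\end{equation}
Hence $T$ acts on $N^1(X)$, as the inverse of $f^*$.
If $f$ is int-amplified, it follows that $T^n\to0$ on $N^1(X)$.

\begin{lem}\label{lem:expanding}
If $f$ is int-amplified and $F$ is a prime divisor with $f^*F=rF$, then $r>1$.
\end{lem}

\begin{proof}
Take a Cartier divisor $D\geq F$.
Then $r^{-n}F=T^nF\leq T^nD$, and the degree of $T^nD$ with respect to an ample divisor tends to zero.
\end{proof}

\section{Pairs and their ramification divisors}

In this section $X$ is a normal projective variety and $f$ is a surjective endomorphism of $X$.

\begin{defn}[{\cite[Definition 3.1]{Yos21}}]
For a divisor $\Delta$ on $X$, put
\[
R_{f,\Delta}=R_f+\Delta-f^*\Delta\sim(K_X+\Delta)-f^*(K_X+\Delta).
\]
We call $(X,\Delta)$ an \emph{$f$-pair} if $\Delta$ and $R_{f,\Delta}$ are effective.
\end{defn}

The pair $(X,0)$ is an $f$-pair for every $f$.
An $f$-pair is an $f^n$-pair, since $R_{f^{n+1},\Delta}=R_{f,\Delta}+f^*R_{f^n,\Delta}$.
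If $f$ has ramification index $r_F$ along a prime divisor $F$, then
\begin{equation}\label{eq:coefficient}
\ord_FR_{f,\Delta}=r_F\,a_\Delta(f(F))-a_\Delta(F).
\end{equation}
If $\wt f$ is a lift of $f$ to a cover $\mu\colon\wt X\to X$ and $\wt\Delta=\mu^*\Delta-R_\mu$, then the equality $R_{\wt f}+\wt f^*R_\mu=R_\mu+\mu^*R_f$ gives
\begin{equation}\label{eq:lift}
R_{\wt f,\wt\Delta}=\mu^*R_{f,\Delta}.
\end{equation}

\begin{lem}\label{lem:effective}
Let $f$ be int-amplified, and let $\Delta$ be a divisor, not necessarily effective, with coefficients less than one.
Let $F$ be a prime divisor, and let $\Sigma$ be the set of components of the sets $f^{-n}(F)$, $n\geq0$.
If no member of $\Sigma$ is a component of $R_{f,\Delta}$, then $\ord_F\Delta\geq0$.
\end{lem}

\begin{proof}
If $F'$ has coefficient $r\geq1$ in $(f^n)^*F$, then \eqref{eq:coefficient}, applied $n$ times, gives $a_\Delta(F')=r\,a_\Delta(F)$.
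If some $F'\in\Sigma$ is not a component of $\Delta$, we get $a_\Delta(F)=1/r\leq1$, as required.

Otherwise $\Sigma$ is finite.
The preimages of its members are nonempty unions of members, and no two of them share a component, so $f^{-1}$ permutes $\Sigma$.
Thus $(f^n)^*F=rF$ for some $n>0$, and $r>1$ by Lemma \ref{lem:expanding}.
Then $a_\Delta(F)=r\,a_\Delta(F)$, which contradicts $a_\Delta(F)>0$.
\end{proof}

\begin{lem}\label{lem:theta}
Let $f$ be int-amplified, let $(X,\Delta)$ be a klt $f$-pair, and put
\[
R=R_{f,\Delta},\qquad\Theta_n=\Delta+TR+T^2R+\dots+T^nR.
\]
Then every $(X,\Theta_n)$ is klt, and $K_X+\Theta_n\to0$ in $N^1(X)$.
If $K_X+\Delta$ is pseudo-effective, then $R=0$ and $K_X+\Delta\equiv0$.
\end{lem}

\begin{proof}
We have $\Theta_0=\Delta$ and $\Theta_{n+1}=T(R_f+\Theta_n)$, so $K_X+\Theta_{n+1}\sim_\Q T(K_X+\Theta_n)$.
Hence these divisors are $\Q$-Cartier and their classes tend to zero.
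By \eqref{eq:average} and the equality $R_{\hat f}=R_{\sigma_j}+\sigma_j^*R_f$,
\[
\hat f^*\Theta_{n+1}-R_{\hat f}=\frac1d\sum_{j=1}^d\bigl(\sigma_j^*\Theta_n-R_{\sigma_j}\bigr).
\]
If $(X,\Theta_n)$ is klt, then each summand defines a sub-klt pair on $\hat X$, and so does their average.
Thus $(X,\Theta_{n+1})$ is klt by \eqref{eq:crepant}.

If $K_X+\Delta$ is pseudo-effective, then the degree of $TR$ with respect to an ample divisor is at most that of $K_X+\Theta_n$ for all $n\geq1$.
Hence $R=0$.
Then $\Theta_n=\Delta$ for all $n$, and $K_X+\Delta\equiv0$.
\end{proof}

\section{Construction of the log Fano boundary}

The following criterion does not involve the MMP.

\begin{prop}\label{prop:criterion}
Let $f$ be an int-amplified endomorphism of a normal projective variety $X$, and let $(X,\Delta)$ be a klt $f$-pair.
Let $p\colon X\to B$ be a morphism to a projective variety, with $p\circ f=g\circ p$ for a surjective endomorphism $g$ of $B$.
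If $X\setminus\Supp R_{f,\Delta}$ is affine over $B$, then $(X,\Delta)$ is of Fano type over $B$.
\end{prop}

\begin{proof}
Put $R=R_{f,\Delta}$, $D=TR$ and $U=X\setminus\Supp D$.
The open set $f^{-1}(U)$ is obtained from $X\setminus\Supp R$ by removing the support of the effective $\Q$-Cartier divisor $f^*D$.
So it is affine over $B$ via $p$, and hence via $g\circ p=p\circ f$.
The image of an affine variety under a finite surjective morphism is affine \cite[6.7.1]{EGA}.
Therefore $U$ is affine over $B$.

Take very ample divisors $H$ on $X$ and $M$ on $B$.
Choose finitely many sections $t_j$ of $H$ without common zeros, and finitely many sections $u_i$ of $M$ without common zeros.
Each $U_i=U\cap\{p^*u_i\neq0\}$ is affine, so there are sections $s_{ij}\in H^0(U_i,\cO_X(-H))$ with $\sum_js_{ij}t_j=1$.
For a large integer $e$, all the sections $v_{ij}=(p^*u_i)^es_{ij}$ are regular on $U$.
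They are rational sections of $ep^*M-H$ on $X$, with poles only along $\Supp D$, and
\[
\sum_jv_{ij}t_j=(p^*u_i)^e.
\]
For any prime divisor $P$ over $X$, some $p^*u_i$ has order zero along $P$.
Since the $t_j$ are regular, we conclude that
\begin{equation}\label{eq:nobase}
\min_{i,j}\ord_Pv_{ij}\leq0\quad\text{for every prime divisor $P$ over $X$.}
\end{equation}

Let $V$ be the vector space spanned by the $v_{ij}$.
Fix a rational number $0<\varepsilon<1$ such that $D+\varepsilon\Div(v)\geq0$ for all nonzero $v\in V$.
By Lemma \ref{lem:theta}, we can then fix $n\geq1$ such that $\varepsilon H-(K_X+\Theta_n)$ is ample.
For a general $v\in V$, put
\[
\Omega=\Theta_n+\varepsilon\Div(v).
\]
Since $\Theta_n\geq\Delta+D$, we have $\Omega\geq\Delta$.
Moreover,
\[
-(K_X+\Omega)\sim_{\Q,B}\varepsilon H-(K_X+\Theta_n)
\]
is ample over $B$.

It remains to show that $(X,\Omega)$ is klt.
Take a log resolution $\rho\colon Y\to X$ of $(X,\Theta_n)$ which also resolves the rational map defined by $V$.
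Then $\rho^*\Div(v)=N+Z$, where $N$ is a general member of a base point free linear system and $\ord_PZ=\min_{i,j}\ord_Pv_{ij}$ for each prime divisor $P$ on $Y$.
By \eqref{eq:nobase}, $Z\leq0$.
Write $K_Y+\Theta_Y=\rho^*(K_X+\Theta_n)$.
By Bertini's theorem, $\Theta_Y+\varepsilon N$ has simple normal crossing support and coefficients less than one.
Hence $(Y,\Theta_Y+\varepsilon N+\varepsilon Z)$, which is the crepant pullback of $(X,\Omega)$, is sub-klt.
\end{proof}

\begin{eg}
It would not suffice to assume that $R_{f,\Delta}$ is big over $B$.
Let $L$ be a symmetric ample line bundle on an elliptic curve $E$.
The isomorphism $L^{\otimes4}\cong[2]^*L$ defines an int-amplified endomorphism $f$ of $X=\mathbb P(\cO_E\oplus L)$ covering $[2]$, with $R_f=3(C_0+C_\infty)$ supported on the two disjoint sections.
This divisor is big, but $X$ is not of Fano type.
Its complement is affine over $E$, but is not affine.
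\end{eg}

\section{Ramification along steps of MMP}

We first recall the boundary on the base of a Mori fiber space.

\begin{lem}[{cf.~\cite[Propositions 3.8 and 3.9]{Yos21}}]\label{lem:base}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair, and let $\pi\colon X\to Y$ be a $(K_X+\Delta)$-Mori fiber space.
\begin{enumerate}
\item The vertical prime divisors on $X$ are exactly the sets $F=\pi^{-1}(E)$, where $E$ is a prime divisor on $Y$.
\item Write $\pi^*E=mF$, and define a divisor $\Delta'$ on $Y$ by $a_{\Delta'}(E)=a_\Delta(F)/m$.
Then $(Y,\Delta')$ is $\Q$-factorial and klt.
\item If $\phi$ and $\psi$ are surjective endomorphisms of $X$ and $Y$ with $\pi\circ\phi=\psi\circ\pi$, then $\ord_FR_{\phi,\Delta}=m\ord_ER_{\psi,\Delta'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $Y$ is $\Q$-factorial by \cite[Corollary 3.18]{KM98}.
A vertical prime divisor misses the general fiber, so it has degree zero on the contracted ray and contains every fiber which it meets.
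Applied to a component of $\pi^*E$ dominating $E$, this shows that $\pi^{-1}(E)$ is a prime divisor.
Every vertical prime divisor lies in such a set, which proves (1).

Since $-(K_X+\Delta)$ is $\pi$-ample, there is a klt pair $(X,\Omega)$ with $\Omega\geq\Delta$ and $K_X+\Omega\sim_{\Q,Y}0$.
Theorem \ref{thm:standard}(2) gives a klt pair $(Y,\Omega_Y)$ with
\[
a_{\Omega_Y}(E)\leq a_\Omega(F)/m\leq a_{\Delta'}(E)\leq1.
\]
Thus $0\leq\Delta'\leq\Omega_Y$, which proves (2).

For (3), put $E_1=\psi(E)$ and $F_1=\phi(F)$, and write $\pi^*E_1=m_1F_1$.
Let $r_F$ and $r_E$ be the ramification indices of $\phi$ along $F$ and of $\psi$ along $E$.
Comparing $\phi^*\pi^*E_1$ with $\pi^*\psi^*E_1$ gives $r_Fm_1=mr_E$.
Hence
\[
r_F\,a_\Delta(F_1)-a_\Delta(F)=m\bigl(r_E\,a_{\Delta'}(E_1)-a_{\Delta'}(E)\bigr),
\]
and we conclude by \eqref{eq:coefficient}.
\end{proof}

Now let $f$ be int-amplified, and let $(X,\Delta)$ be a $\Q$-factorial projective klt $f$-pair.
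If $K_X+\Delta$ is not pseudo-effective, we run an MMP ending with a Mori fiber space, and start again from the pair given by Lemma \ref{lem:base}(2).
The dimension drops each time, so we obtain a finite sequence of $\Q$-factorial klt pairs
\begin{equation}\label{eq:sequence}
(X,\Delta)=(X_0,\Delta_0)\dashrightarrow\cdots\dashrightarrow(X_s,\Delta_s)=(W,\Gamma)
\end{equation}
with $K_W+\Gamma$ pseudo-effective.
Each step is a divisorial contraction, a flip or a Mori fiber space.

Let $\phi$ be any surjective endomorphism such that $(X,\Delta)$ is a $\phi$-pair.
By Theorem \ref{thm:dynamics}(2), an iterate of $\phi$ induces endomorphisms $\phi_i$ of all the $X_i$, preserving the contracted rays.
Since the $\phi_i$ are finite, the exceptional divisor $F$ of a divisorial step satisfies $\phi_i^{-1}(F)=F$.
So by \eqref{eq:coefficient}, $R_{\phi_{i+1},\Delta_{i+1}}$ is the pushforward of $R_{\phi_i,\Delta_i}$ at every birational step.
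Together with Lemma \ref{lem:base}(3), this shows that each $(X_i,\Delta_i)$ is a $\phi_i$-pair.

\begin{thm}\label{thm:mmp}
Replace $f$ by an iterate which induces endomorphisms along \eqref{eq:sequence} as above, and put $R=R_{f,\Delta}$.
\begin{enumerate}
\item Every component of $R$ is horizontal over $W$.
\item There is an open set $U\subset X\setminus\Supp R$, meeting every prime divisor which is not a component of $R$, on which $X\dashrightarrow W$ is an affine morphism.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g$ be the induced endomorphism of $W$.
By Lemma \ref{lem:theta}, $R_{g,\Gamma}=0$.
This settles the case $s=0$, and we use induction on $s$.
Let $\pi\colon X\dashrightarrow X'$ be the first step, let $\ell$ be its ray, and let $R'$ and $U'$ be the divisor and the open set on $X'$ given by the induction hypothesis.
The map $f_*$ multiplies $\ell$ by a positive number $\lambda$, and $\lambda>1$ by Theorem \ref{thm:dynamics}(1).
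Thus
\[
R\cdot\ell=(1-\lambda)(K_X+\Delta)\cdot\ell>0.
\]

Suppose that $\pi$ is a flip.
Then $R'$ is the strict transform of $R$, so (1) holds, and $R'$ is negative on every flipped curve.
The flipped locus therefore lies in $\Supp R'$.
Hence $\pi^{-1}$ maps $U'$ isomorphically onto an open subset $U$ of $X$, which satisfies (2).

Suppose that $\pi$ is a morphism, and put $U=\pi^{-1}(U')\setminus\Supp R$.
Since $R$ is effective and $\pi$-ample, $U$ is affine over $U'$, and hence over $W$.
It remains to check, for each prime divisor $F$ on $X$, that $F$ is horizontal over $W$ if it is a component of $R$, and that it meets $U$ otherwise.
This is clear if $\pi(F)=X'$.
If $\pi(F)$ is a divisor, then $F$ is a component of $R$ if and only if $\pi(F)$ is a component of $R'$, and the induction hypothesis applies.

By Lemma \ref{lem:base}(1), the only other case is that $F$ is the exceptional divisor of a divisorial contraction.
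Then $f^*F=rF$ with $r>1$ by Lemma \ref{lem:expanding}.
So $\ord_FR=(r-1)a_\Delta(F)>0$, and we must show that $F$ is horizontal.
Suppose that the restriction $w$ of $\ord_F$ to $K(W)$ is nontrivial.
The residue field $K(F)$ has transcendence degree at most $\dim X-\dim W$ over that of $w$, so the latter has transcendence degree $\dim W-1$ over $k$.
By Zariski's lemma \cite[Lemma 2.45]{KM98}, $w$ is a multiple of $\ord_P$ for a prime divisor $P$ over $W$.
From $\ord_F\circ f^*=r\ord_F$ we get $\ord_P\circ\,g^*=r\ord_P$.
Since $g^*\Gamma-R_g=\Gamma$, formula \eqref{eq:crepant} gives $a_\Gamma(P)=r\,a_\Gamma(P)$.
This is impossible, because $(W,\Gamma)$ is klt.
\end{proof}

\section{Proof of the main theorem}

The abelian variety comes from the usual index one cover; compare \cite[Proposition 5.6]{Yos21} and \cite{MYY24}.

\begin{lem}\label{lem:abelian}
Let $g$ be an int-amplified endomorphism of $W$, and let $(W,\Gamma)$ be a projective klt $g$-pair with $K_W+\Gamma$ pseudo-effective.
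Then there is a cover $\nu\colon A\to W$ by an abelian variety such that a surjective endomorphism $\psi$ of $W$ lifts to $A$ whenever $(W,\Gamma)$ is a $\psi$-pair.
\end{lem}

\begin{proof}
By Lemma \ref{lem:theta} and Theorem \ref{thm:standard}(3), there is a least integer $N>0$ such that $N(K_W+\Gamma)=\Div(h)$ for some $h\in K(W)$.
By minimality, $K(W)[t]/(t^N-h)$ is a field.
Let $\tau\colon W'\to W$ be the normalization of $W$ in it.

Let $(W,\Gamma)$ be a $\psi$-pair.
The divisor $R_{\psi,\Gamma}$ is effective and numerically trivial, hence zero.
So $\psi^*(K_W+\Gamma)=K_W+\Gamma+\Div(u)$ for some $u\in K(W)$.
After scaling $u$ by a constant, we have $\psi^*h=u^Nh$.
Thus $t\mapsto ut$ defines a lift $\psi'$ of $\psi$ to $W'$.

Put $\Gamma'=\tau^*\Gamma-R_\tau$.
Then $(W',\Gamma')$ is sub-klt, and $R_{\psi',\Gamma'}=0$ by \eqref{eq:lift}.
Lemma \ref{lem:effective}, applied to the lift of $g$, shows that $\Gamma'\geq0$.
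On the other hand $K_{W'}+\Gamma'=\Div(t)$, so the coefficients of $\Gamma'$ are integers.
Hence $\Gamma'=0$.
It follows that $W'$ is klt, $K_{W'}\sim0$, and every $\psi'$ is quasi-\'etale.
We conclude by Theorem \ref{thm:dynamics}(3).
\end{proof}

We can now prove the main theorem, in the version for pairs of \cite[Theorem 6.5]{Yos21}.

\begin{thm}\label{thm:pairs}
Let $f$ be an int-amplified endomorphism of a normal $\Q$-factorial projective variety $X$, and let $(X,\Delta)$ be a klt $f$-pair.
Then there are a cover $\mu\colon\wt X\to X$ and a fiber space $\alpha\colon\wt X\to A$ onto an abelian variety with the following properties.
\begin{enumerate}
\item If $\phi$ is a surjective endomorphism and $(X,\Delta)$ is a $\phi$-pair, then some iterate of $\phi$ has a lift $\wt\phi$ to $\wt X$, and $\alpha\circ\wt\phi=\phi_A\circ\alpha$ for a surjective endomorphism $\phi_A$ of $A$.
\item The divisor $\wt\Delta=\mu^*\Delta-R_\mu$ is effective.
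\item For some $m>0$, the open set $\wt X\setminus\mu^{-1}(\Supp R_{f^m,\Delta})$ is affine over $A$.
\item The pair $(\wt X,\wt\Delta)$ is of Fano type over $A$, and $\alpha$ is the Albanese morphism.
\end{enumerate}
\end{thm}

\begin{proof}
Take the sequence \eqref{eq:sequence}, replace $f$ by an iterate as in Theorem \ref{thm:mmp}, and let $R$ and $U$ be as in that theorem.
Let $\nu\colon A\to W$ be the cover given by Lemma \ref{lem:abelian}.
Since $K(W)$ is algebraically closed in $K(X)$, the ring
\[
L=K(X)\otimes_{K(W)}K(A)
\]
is a field in which $K(A)$ is algebraically closed.
Let $\mu\colon\wt X\to X$ be the normalization of $X$ in $L$, and let $\alpha\colon\wt X\dashrightarrow A$ be the induced rational map.

(1) An iterate $\phi^n$ induces an endomorphism $\psi$ of $W$ such that $(W,\Gamma)$ is a $\psi$-pair, and $\psi$ has a lift $\phi_A$ to $A$.
The endomorphism $(\phi^n)^*\otimes\phi_A^*$ of $L$ defines $\wt\phi$.
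In particular $f$ has an int-amplified lift $\wt f$, and $\wt R:=R_{\wt f,\wt\Delta}=\mu^*R$ by \eqref{eq:lift}.

(2) Let $F$ be a prime divisor on $\wt X$.
If $F$ is horizontal over $W$, then $\mu$ is unramified along $F$, since over the generic point of $W$ it is a base change of the separable extension $K(A)/K(W)$.
So $\ord_F\wt\Delta\geq0$.
If $F$ is vertical, then so are all components of the sets $\wt f^{-n}(F)$.
None of them is a component of $\wt R$, by Theorem \ref{thm:mmp}(1).
As $(\wt X,\wt\Delta)$ is sub-klt, Lemma \ref{lem:effective} gives $\ord_F\wt\Delta\geq0$ again.

Thus $(\wt X,\wt\Delta)$ is a klt $\wt f$-pair.
By Theorem \ref{thm:standard}(4), $\alpha$ is a morphism.
It is a fiber space because $K(A)$ is algebraically closed in $L$.

(3) The open set $\wt U=\mu^{-1}(U)$ is affine over $W$.
Since $\nu$ and $\alpha$ are separated, the morphisms $\wt U\to A$ and $\wt U\to\wt X$ are affine as well.
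Let $S$ be an affine open subset of $\wt X\setminus\Supp\wt R$.
Then $S\cap\wt U$ is affine, and its complement in $S$ has codimension at least two by Theorem \ref{thm:mmp}(2).
By normality $S\cap\wt U$ and $S$ have the same ring of functions, so they are equal.
Hence $\wt X\setminus\Supp\wt R=\wt U$, which proves (3).

(4) By (3) and Proposition \ref{prop:criterion}, $(\wt X,\wt\Delta)$ is of Fano type over $A$.
A general fiber $\Phi$ of $\alpha$ is then of Fano type, so $H^1(\Phi,\cO_\Phi)=0$ by Kawamata--Viehweg vanishing.
Therefore any morphism from $\wt X$ to an abelian variety contracts $\Phi$.
It factors through a rational map from $A$, which is automatically a morphism.
So $\alpha$ is the Albanese morphism.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:affine}]
Apply Theorem \ref{thm:pairs} to $(X,0)$, which is a $\phi$-pair for every surjective endomorphism $\phi$.
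Since $\wt\Delta=-R_\mu$ is effective, $\mu$ is quasi-\'etale and $\wt\Delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rc}]
The cover $\mu$ is \'etale by purity of the branch locus.
A smooth rationally connected projective variety has no nontrivial connected \'etale covers and no nonzero global $1$-forms \cite[Corollary 4.18]{Deb01}.
Hence $\wt X=X$ and $A$ is a point, and Theorems \ref{thm:main} and \ref{thm:affine} give the result.
\end{proof}

\end{document}
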